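\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz,fullpage}

\newcommand{\NP}{{\sf NP}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{The Dichotomy for Forbidden Subgraphs:\\ A Proof by Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Johnson, Martin, Oostveen, Pandey, Paulusma, Smith and van Leeuwen classified the complexity of a large family of problems, the C123-problems, on graphs that exclude a finite set~${\cal H}$ of subgraphs. Such a problem is easy when some member of~${\cal H}$ is a disjoint union of paths and subdivided claws, and hard in all other cases. Their proof rests on the excluded forest theorem of graph minor theory. We give a short, self-contained proof of the full classification that needs neither minors nor Menger's theorem. Its core is an explicit tree decomposition. If a connected graph has no subdivided claw with legs of lengths $p$, $q$ and $r$, take any depth-first search tree, and let the bag of a vertex~$v$ consist of the first~$p$ and the last $q+r$ vertices on the path from the root to~$v$. This gives the optimal treewidth bound, and a decomposition meeting the bound in linear time.

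\keywords{forbidden subgraph; complexity dichotomy; treewidth; depth-first search}
\end{abstract}

\section{Introduction}\label{s-intro}

A meta-classification separates the easy input restrictions from the hard ones for many problems at once. We consider the restrictions given by forbidden subgraphs. For a set of graphs~${\cal H}$, a graph is {\it ${\cal H}$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to a member of~${\cal H}$.

The first dichotomies for finite sets~${\cal H}$ dealt with individual problems. Alekseev and Korobitsyn~\cite{AK92} treated {\sc Independent Set}, {\sc Dominating Set} and {\sc Long Path}, Kami\'nski~\cite{Ka12} treated {\sc Max-Cut}, and Golovach and Paulusma~\cite{GP14} treated {\sc List Colouring}. The dividing line was the same each time. Johnson et al.~\cite{JMOPPSV} explained this by three conditions, which they verified for many further problems.

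To state the conditions, let ${\cal G}$ be the class of {\it subcubic} graphs, those of maximum degree at most~$3$. The {\it $\ell$-subdivision} of a graph arises by placing $\ell$ new vertices on every edge, and ${\cal G}^\ell$ denotes the class of $\ell$-subdivisions of subcubic graphs. A graph problem~$\Pi$ is a {\it C123-problem} if:

\begin{enumerate}
\item[{\bf C1.}] on each class of bounded treewidth, $\Pi$ is efficiently solvable;
\item[{\bf C2.}] on ${\cal G}$, it is computationally hard; and
\item[{\bf C3.}] for some $k\geq 1$, its hardness on ${\cal G}$ implies its hardness on each of ${\cal G}^k,{\cal G}^{2k},{\cal G}^{3k},\ldots$
\end{enumerate}

\noindent
One may read ``efficiently solvable'' and ``computationally hard'' as ``polynomial-time solvable'' and ``\NP-complete'', but other readings are allowed. As in~\cite{JMOPPSV}, all that matters is that the first notion passes to subclasses and the second to superclasses.

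For $p,q,r\geq 0$, let $S_{p,q,r}$ be the tree formed by three paths with $p$, $q$ and $r$ edges that share one end-vertex and are otherwise disjoint. It has $p+q+r+1$ vertices. It is a {\it subdivided claw} if $p,q,r\geq 1$, and a path otherwise.

\begin{definition}
A non-empty graph belongs to ${\cal S}$ if each of its components is a path or a subdivided claw.
\end{definition}

\noindent
The main theorem of Johnson et al.\ is the following.

\begin{theorem}[\cite{JMOPPSV}]\label{t-main}
Let $\Pi$ be a C123-problem and ${\cal H}$ a finite set of graphs. If ${\cal H}\cap{\cal S}\neq\emptyset$, then the class of ${\cal H}$-subgraph-free graphs has bounded treewidth and $\Pi$ is efficiently solvable on it. If ${\cal H}\cap{\cal S}=\emptyset$, then this class has unbounded treewidth and $\Pi$ is computationally hard on it.
\end{theorem}

\noindent
The difficulty lies in bounding the treewidth. In~\cite{JMOPPSV}, this is done by passing from subgraphs to minors and applying the excluded forest theorem of Robertson and Seymour~\cite{RS83}, in the sharp form due to Bienstock, Robertson, Seymour and Thomas~\cite{BRST91}: a graph without a given forest~$F$ as a minor has path-width at most $|V(F)|-2$. Diestel~\cite{Di95} and later Seymour~\cite{Se23} shortened the proof of that theorem. Combining~\cite{JMOPPSV} with~\cite{Se23} gives the simplest earlier proof of Theorem~\ref{t-main} that we know.

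\subsection{Our Results}

We prove Theorem~\ref{t-main} from the definitions. In place of the excluded forest theorem, we write down a tree decomposition on a depth-first search tree, and observe that an edge missed by the bags would complete the forbidden subdivided claw. For $H\in{\cal S}$, this shows that $H$-subgraph-free graphs have treewidth at most $|V(H)|-2$. The bound is optimal and already follows from~\cite{BRST91}; our contribution is the proof. A small modification of the bags also bounds the path-width. This is not needed for Theorem~\ref{t-main}, but it recovers a refinement of that theorem from~\cite{JMOPPSV}.

The idea of reading a tree decomposition off a depth-first search tree goes back to Fellows and Langston~\cite{FL94}, who used it for graphs without long cycles; see also Bodlaender~\cite{Bo93} and Birmel\'e~\cite{Bi03}. Our decomposition adapts the one for graphs without long cycles, and our hardness argument is a condensed form of the one in~\cite{GP14,JMOPPSV,Ka12}.

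\subsection{Organization}

Section~\ref{s-prelims} fixes terminology, and Section~\ref{s-proof} contains the entire proof of Theorem~\ref{t-main}. Section~\ref{s-pw} treats path-width. Section~\ref{s-compare} compares the argument with earlier ones, and Section~\ref{s-con} closes with a question.

\section{Preliminaries}\label{s-prelims}

Graphs are finite and simple, and forbidden graphs have at least one vertex. We write $H$-subgraph-free for $\{H\}$-subgraph-free, and $H_1+H_2$ for a disjoint union. The {\it length} of a path is its number of edges.

A {\it tree decomposition} of a graph $G$ consists of a tree $T$ and a {\it bag} $X_t\subseteq V(G)$ for each node~$t$ of~$T$, such that:
\begin{enumerate}
\item[{\bf T1.}] for each vertex $u$ of $G$, the nodes whose bags contain $u$ form a non-empty subtree of $T$; and
\item[{\bf T2.}] each edge of $G$ has both its ends in some bag.
\end{enumerate}
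Its {\it width} is $\max_t|X_t|-1$. The least possible width is the {\it treewidth} of $G$, and the least possible width when $T$ is a path is the {\it path-width} of $G$. Both are $-1$ if $G$ has no vertices. Decompositions of the components of~$G$ can be chained together, so it suffices to bound either parameter for each component.

A depth-first search of a connected graph $G$ produces a rooted spanning tree, called a {\it DFS tree}. The {\it root path} of a vertex $v$ is the path in this tree from the root to $v$. We use the standard property that {\it for every edge of $G$, one end lies on the root path of the other}. It holds because the search does not backtrack from the end it reaches first until it has reached the other end.

\section{The Proof of Theorem~\ref{t-main}}\label{s-proof}

We start by forbidding a connected graph from ${\cal S}$. This is the main step; see Fig.~\ref{f-claw}.

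\begin{lemma}\label{l-dfs}
Every $S_{p,q,r}$-subgraph-free graph $G$ has treewidth at most $p+q+r-1$.
\end{lemma}

\begin{proof}
If $p=q=r=0$, then $G$ has no vertices. So we may assume that $r\geq 1$ and that $G$ is connected. Let $T$ be a DFS tree of $G$. For each vertex $v$, let
\[
X_v=\{\mbox{the first $p$ and the last $q+r$ vertices of the root path of $v$}\},
\]
where we take the whole path if it has at most $p+q+r$ vertices. We claim that these bags form a tree decomposition on $T$.

We have $u\in X_u$, and if $u\in X_v$, then $u\in X_w$ for every $w$ between $u$ and $v$ in $T$. This gives T1.

For T2, consider an edge $uv$ of $G$. We may assume that the root path of $v$ is $v_0v_1\ldots v_j$ and that $u=v_i$ with $i<j$. Suppose that $u\notin X_v$. Then $i\geq p$ and $i+q\leq j-r$. Hence the three paths
\[
v_iv_{i-1}\ldots v_{i-p},\qquad v_iv_{i+1}\ldots v_{i+q},\qquad v_iv_jv_{j-1}\ldots v_{j-r+1}
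\]
exist and meet only in $v_i$. They form an $S_{p,q,r}$, a contradiction. So $X_v$ contains both $u$ and $v$. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0)--(10,0);
\draw[line width=2pt] (1,0)--(5,0) (8,0)--(10,0);
\draw[line width=2pt] (3,0) to[bend left=28] (10,0);
\foreach \x in {2,3,4,5} \draw[fill=white] (\x,0) circle [radius=3pt];
\foreach \x in {0,1,6,7,8,9,10} \draw[fill=black] (\x,0) circle [radius=3pt];
\node at (0,-0.4) {$v_0$};
\node at (1,-0.4) {$v_{i-p}$};
\node at (3,-0.4) {$u=v_i$};
\node at (5,-0.4) {$v_{i+q}$};
\node at (8,-0.4) {$v_{j-r+1}$};
\node at (10,-0.4) {$v=v_j$};
\end{tikzpicture}
\caption{The root path of $v$, with the bag $X_v$ in black, for $(p,q,r)=(2,2,3)$. An edge from $v$ to any white vertex completes an $S_{p,q,r}$, drawn in bold.}\label{f-claw}
\end{figure}

\noindent
A disconnected forbidden graph is handled one component at a time.

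\begin{lemma}\label{l-union}
For $H\in{\cal S}$, every $H$-subgraph-free graph $G$ has treewidth at most $|V(H)|-2$.
\end{lemma}

\begin{proof}
We use induction on the number of components of $H$. The connected case is Lemma~\ref{l-dfs}, so let $H=H_1+H_2$ with $H_1,H_2\in{\cal S}$. If $G$ is $H_1$-subgraph-free, we are done by induction. Otherwise, let $Z$ be the vertex set of a copy of $H_1$ in $G$. Then $G-Z$ is $H_2$-subgraph-free, so it has a tree decomposition of width at most $|V(H_2)|-2$. Add $Z$ to every bag. \qed
\end{proof}

\noindent
For the second half of the theorem we need two well-known facts about subdivisions.

\begin{lemma}\label{l-sub}
For every $\ell\geq 1$:
\begin{itemize}
\item[(i)] if $H$ is a subgraph of a graph in ${\cal G}^\ell$ and $1\leq |V(H)|\leq \ell$, then $H\in{\cal S}$; and
\item[(ii)] the class ${\cal G}^\ell$ has unbounded treewidth.
\end{itemize}
\end{lemma}

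\begin{proof}
(i) In an $\ell$-subdivision, the original vertices are at distance more than $\ell$ from each other, so a component of $H$ contains at most one of them. The component is therefore a subcubic tree with at most one vertex of degree~$3$, that is, a path or a subdivided claw.

(ii) Take $n$ disjoint paths $Q_1,\ldots,Q_n$ with $n$ vertices each. For all $a<b$, join the $b$th vertex of~$Q_a$ to the $a$th vertex of~$Q_b$. This graph is subcubic. In its $\ell$-subdivision, let $W_a$ consist of $V(Q_a)$ and the new vertices on all edges with an end in $Q_a$. The sets $W_a$ are connected, any two of them intersect, and no vertex is in three of them. In a tree decomposition, the nodes whose bags meet $W_a$ form a subtree, by T1 and~T2. These $n$ subtrees intersect pairwise, so they have a common node (root the tree and take the deepest of their $n$ top nodes). Its bag meets every $W_a$ and thus has at least $n/2$ vertices. \qed
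\end{proof}

\noindent
The classification follows.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it Let $\Pi$ be a C123-problem and ${\cal H}$ a finite set of graphs. If ${\cal H}\cap{\cal S}\neq\emptyset$, then the class of ${\cal H}$-subgraph-free graphs has bounded treewidth and $\Pi$ is efficiently solvable on it. If ${\cal H}\cap{\cal S}=\emptyset$, then this class has unbounded treewidth and $\Pi$ is computationally hard on it.}

\begin{proof}
If ${\cal H}\cap{\cal S}\neq\emptyset$, apply Lemma~\ref{l-union} and C1. Otherwise, take $k$ from C3, and let $\ell$ be a positive multiple of~$k$ with $\ell\geq|V(H)|$ for all $H\in{\cal H}$. By Lemma~\ref{l-sub}(i), every graph in ${\cal G}^\ell$ is ${\cal H}$-subgraph-free. The class~${\cal G}^\ell$ has unbounded treewidth by Lemma~\ref{l-sub}(ii), and $\Pi$ is computationally hard on it by C2 and C3. \qed
\end{proof}

\noindent
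{\bf Remark.} The complete graph on $|V(H)|-1$ vertices shows that Lemma~\ref{l-union} is tight. Its proof is also an algorithm. On an arbitrary graph, we can test T2 in Lemma~\ref{l-dfs} from the depths of the two ends of each edge, and a failed test yields a copy of $S_{p,q,r}$, which we delete before turning to the next component of~$H$. For fixed $H\in{\cal S}$, we thus find in linear time either a copy of $H$ or a tree decomposition of width at most $|V(H)|-2$. This takes at most one depth-first search per component of~$H$.

\section{Extension to Path-Width}\label{s-pw}

Johnson et al.\ also determined exactly which problems obey the dichotomy. That result involves path-width, which we can bound by starting the search along a longest path.

\begin{lemma}\label{l-pw}
For $H\in{\cal S}$, every $H$-subgraph-free graph $G$ has path-width at most $4|V(H)|-2$.
\end{lemma}

\begin{proof}
The induction in Lemma~\ref{l-union} also works for path decompositions and for this bound. So we may assume that $H$ and $G$ are connected. Put $t=|V(H)|$. Then $G$ is $S_{t,t,t}$-subgraph-free.

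Let $P=v_0\ldots v_m$ be a longest path of $G$, and let $T$ be the tree of a depth-first search that begins by following $P$ from $v_0$. Let $X_v$ be the bags from Lemma~\ref{l-dfs} for $p=q=r=t$. Let $T_i$ be the component of $T-E(P)$ containing $v_i$, rooted at $v_i$. Suppose that $T_i$ has a path $Q$ of length $t$ starting at~$v_i$. As $P$ is longest, $i\geq t$ and $m-i\geq t$, so $P\cup Q$ contains $S_{t,t,t}$, a contradiction. Hence each vertex of $T_i$ is within distance $t-1$ of $v_i$ in~$T_i$.

List the vertices of $T_0$, then those of $T_1$, and so on, each tree in preorder. For $v\in V(T_i)$, let $Y_v$ consist of $X_{v_i}$ and the vertices of the path from $v_i$ to $v$ in $T_i$. Then $|Y_v|\leq 4t-1$. As $X_v\subseteq Y_v$, these bags cover all vertices and edges. A vertex of $P$ lies in $Y_v$ exactly when it lies in $X_{v_i}$, and by T1 this happens for an interval of indices~$i$. A vertex $u$ outside $P$ lies in $Y_v$ exactly when $v$ is in the subtree rooted at $u$, and these vertices $v$ are consecutive in the list. So the bags $Y_v$, in the listed order, form a path decomposition. \qed
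\end{proof}

\noindent
Let $\mathbb{H}_j$ be the tree obtained from two disjoint $3$-vertex paths by linking their centres with a path of length~$j$. For $i\geq 3$, put ${\cal F}_i=\{C_3,\ldots,C_i,K_{1,4},\mathbb{H}_1,\ldots,\mathbb{H}_i\}$, where $C_j$ is the cycle of length $j$ and $K_{1,4}$ is the star with four leaves. The following conditions on a problem~$\Pi$ come from~\cite{JMOPPSV}.

\begin{itemize}
\item[{\bf C1$'$.}] Whenever ${\cal H}$ is finite and the ${\cal H}$-subgraph-free graphs have bounded path-width, $\Pi$ is efficiently solvable on them.
\item[{\bf D.}] On ${\cal F}_i$-subgraph-free graphs, $\Pi$ is computationally hard for all $i\geq 3$.
\end{itemize}

\begin{theorem}[\cite{JMOPPSV}]\label{t-char}
A problem $\Pi$ satisfies C1$'$ and D if and only if, for all finite sets~${\cal H}$, its restriction to ${\cal H}$-subgraph-free graphs is efficiently solvable when ${\cal H}\cap{\cal S}\neq\emptyset$ and computationally hard when ${\cal H}\cap{\cal S}=\emptyset$.
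\end{theorem}

\begin{proof}
Assume C1$'$ and D. If ${\cal H}\cap{\cal S}\neq\emptyset$, apply Lemma~\ref{l-pw} and C1$'$. Otherwise, choose $i\geq 3$ with $i\geq|V(H)|$ for all $H\in{\cal H}$. Each $H\in{\cal H}$ has a cycle, a vertex of degree at least~$4$, or a tree component with two vertices of degree~$3$. So it contains a member of ${\cal F}_i$. Hence all ${\cal F}_i$-subgraph-free graphs are ${\cal H}$-subgraph-free, and D applies.

Conversely, assume the dichotomy. Then D holds, as ${\cal F}_i\cap{\cal S}=\emptyset$. If ${\cal H}$ is finite and the ${\cal H}$-subgraph-free graphs have bounded path-width, then they have bounded treewidth, so ${\cal H}\cap{\cal S}\neq\emptyset$ by Lemma~\ref{l-sub}. This gives~C1$'$. \qed
\end{proof}

\section{Comparison with Earlier Proofs}\label{s-compare}

\noindent
{\bf Proofs via Minors.}
The route of~\cite{JMOPPSV} needs two external results for the upper bound: that a graph with a minor $H\in{\cal S}$ has $H$ as a subgraph, and the excluded forest theorem. Seymour's proof~\cite{Se23} of the latter grows a minor model of a tree one vertex at a time, along separations that are maximal subject to one side having a suitable path decomposition. The inductive step applies Menger's theorem twice, together with a lemma that transfers path decompositions between separations by contracting disjoint paths. Lemmas~\ref{l-dfs} and~\ref{l-union} replace all of this and make no extremal choice. The excluded forest theorem does say more: it covers all forests, and its path-width bound is better than that of Lemma~\ref{l-pw}. Neither advantage plays a role in Theorems~\ref{t-main} and~\ref{t-char}.

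\medskip
\noindent
{\bf Proofs via Depth-First Search.}
If a graph has no cycle longer than $c\geq 2$, then the last $c$ vertices of each root path can serve as bags; see~\cite{Bi03,FL94}. Bodlaender~\cite{Bo93} extended the method of~\cite{FL94} to classes that exclude both a $2\times k$ grid and a so-called circus graph as minors. That more general setting includes the exclusion of a single subdivided claw. The point of Lemma~\ref{l-dfs} is that for a subdivided claw, the basic construction already works once the first $p$ vertices of the root path are added. Long cycles may now occur, but a non-tree edge can close one with the tree only if its upper end is near the root. To our knowledge, this observation has not been used for Theorem~\ref{t-main} before. The induction in Lemma~\ref{l-union} is standard; Joret and Micek~\cite{JM26}, for example, use it for disjoint unions of cycles.

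\medskip
\noindent
{\bf Other Direct Arguments.}
Allred and Ellingham~\cite{AE25} characterized the $S_{2,2,2}$-subgraph-free graphs by analysing a longest path. For that graph, they use both the fact that a long chord creates a subdivided claw and the bound on side branches that appears in Lemma~\ref{l-pw}. According to~\cite{JMOPPSV}, the three classifications in~\cite{AK92} were obtained without a direct appeal to path-width; we know those proofs only through this description.

\section{Conclusions}\label{s-con}

The dichotomy for C123-problems does not depend on graph minor theory. Its structural content comes down to one observation about a path with a chord, and depth-first search supplies the tree decompositions that the algorithms need. For path-width, our argument loses a constant factor against~\cite{BRST91}, which leaves the following question.

\begin{open}
For $H\in{\cal S}$, is there an equally explicit path decomposition of width at most $|V(H)|-2$ for every $H$-subgraph-free graph?
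\end{open}

\end{document}
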